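# Reversible band flipping in fermionic lattice systems: A field-driven change of the interaction from repulsive to attractive without heating

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a spatially uniform electric field can turn a thermal state of the repulsive Hubbard model into a thermal state of the attractive model with vanishing heating per site. The result holds at any interaction strength and filling, in any finite dimension, at nonzero temperatures away from first-order transitions and ferromagnetism. It needs no thermalization hypothesis, and it saturates the second law. At half filling the field takes the temperature $T$ to $-T$, and the inverted state persists with the field off. An arbitrarily weak checkerboard potential makes the pulse duration independent of the sample size. These optimal pulses are obtained from an existence proof. We also give an explicit ac waveform that carries the effective interaction continuously from its bare value through zero.

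***Introduction.—*** Driven lattice fermions can reach states that have no counterpart at positive temperature [1]. An example is an inverted population, in which a repulsive interaction acts as an attractive one [2]. Tsuji, Oka, Werner and Aoki [3] showed that a suddenly applied ac field produces such an inversion by flipping the band, and proposed it as a route to superconductivity.

The obstacle is heating. A monochromatic field gives $U_{\rm eff}=U/\mathcal J_0(\mathcal A)$, with $\mathcal J_0$ the Bessel function and $\mathcal A$ the scaled amplitude. This cannot pass through zero, so a jump is unavoidable. The low-heating protocol of Ref. [3] therefore starts from a weak repulsion, and its final temperature is inferred by assuming thermalization.

Later schemes have their own restrictions. A half-cycle pulse leaves an inversion that outlives the field, but it is again a quench, and it fails above a moderate $U$ [4]. Drives resonant with $U$ tune the effective interaction through zero, but they require strong coupling [5,6]. Unrestricted unitaries are known to saturate the entropy bound [7], and the second law has been proved for global operations on closed lattices [8]. Neither result tells us what a given field can achieve. Universality of a globally controlled Hubbard chain has been established using separately tunable even and odd bonds, a sublattice potential and magnetic fields [9].

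In this Letter we show that the uniform field of Ref. [3] is by itself enough to convert the interaction reversibly, once its waveform is left free.

***Formulation.—*** We take

$$
\mathcal H(t)=\mathcal H+\boldsymbol F(t)\cdot\boldsymbol X,\qquad \mathcal H=-J\mathcal H_K+U\mathcal H_I, \tag{1}
$$

with $J,U>0$ and

$$
\mathcal H_K=\sum_{\langle ij\rangle\sigma}(c^\dagger_{i\sigma}c_{j\sigma}+{\rm H.c.}),\qquad
\mathcal H_I=\sum_j(n_{j\uparrow}-\tfrac12)(n_{j\downarrow}-\tfrac12),\qquad
\boldsymbol X=\sum_{j\sigma}\boldsymbol R_jn_{j\sigma}.
$$

The sample $\Lambda$ is a $d$-dimensional cube with open boundaries, and $\boldsymbol R_j$ is measured from its center. The initial state is $\rho\propto e^{-(\mathcal H-\mu N)/T}$. The target is $\rho'\propto e^{-(\mathcal H'-\mu'N)/T'}$, where $\mathcal H'=-J'\mathcal H_K+U'\mathcal H_I$ has arbitrary real couplings and $0<T,T'<\infty$.

We call $\rho$ *regular* if the pressure

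$$
\lim_{|\Lambda|\to\infty}|\Lambda|^{-1}\ln{\rm Tr}\,e^{-\beta\mathcal H+\alpha N+hS^z}
$$

is differentiable at $(\beta,\alpha,h)=(1/T,\mu/T,0)$, and likewise for $\rho'$. This excludes latent heat, phase separation and ferromagnetism. Antiferromagnetic, charge and superconducting order are allowed. Regular states have definite densities of energy, particles and entropy, which we denote by $(e,n,s)$ and $(e',n',s')$.

A pulse conserves particle number and entropy, so we choose $T',\mu'$ such that $n'=n\in(0,2)$ and $s'=s$. We measure the heating of the final state $\rho_f$ by

$$
\Delta\equiv\frac{T'}{|\Lambda|}\,\mathcal S(\rho_f\|\rho')=\frac{{\rm Tr}\,\rho_f\mathcal H'}{|\Lambda|}-e'+o(1), \tag{2}
$$

where $\mathcal S(\omega\|\omega')={\rm Tr}\,\omega(\ln\omega-\ln\omega')$ is the relative entropy. Since $\Delta\ge0$, no protocol can end below the energy density $e'$. Our main result is that this bound is attained.

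**Theorem.** *Let $\rho$ and $\rho'$ be regular, with equal $n$ and $s$.*

*(i) For every $F_{\max}>0$ there are pulses with $|\boldsymbol F(t)|\le F_{\max}$ on cubes of even side $L$ such that $\Delta\to0$ as $L\to\infty$. The pulses do not depend on $T$ or $\mu$.*

*(ii) For every $\Delta_0>0$ there is an $L$ with the following property. Tile the sample with cubes of side $L$, and during the pulse apply any static potential $0<v<U/2$ to alternate cubes. Then one uniform pulse, independent of the sample size, gives $\limsup_{|\Lambda|\to\infty}\Delta\le\Delta_0$.*

A vanishing $\Delta$ constrains more than the energy. For any sum $O$ of translates of a local observable, the Gibbs variational principle gives

$$
\lambda\,{\rm Tr}\,\rho_fO\le\mathcal S(\rho_f\|\rho')+\ln{\rm Tr}\,e^{\ln\rho'+\lambda O}.
$$

Divide by $|\Lambda|$, take $|\Lambda|\to\infty$, and let $\lambda\to\pm0$. The density of $O$ then lies between the one-sided derivatives of the target pressure, so it takes an equilibrium value. This applies in particular to the pair correlation at every fixed distance.

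The choice $\mathcal H'=-\mathcal H$ is the attractive model, up to a sign on one sublattice. Its Gibbs state is a negative-temperature state of the undriven system, so $\Delta$ *stays constant for all times after the pulse*. At $\mu=0$ the transformation $c_{j\uparrow}\to(-1)^jc_{j\uparrow}$, $c_{j\downarrow}\to c_{j\downarrow}^\dagger$ [10], with $(-1)^j$ the sublattice sign, sends $\mathcal H\to-\mathcal H$ and exchanges $N-|\Lambda|$ with $2S^z$. The target with $T'=T$ is therefore regular and has the required entropy. The theorem then gives

$$
e^{-\mathcal H/T}\ \longrightarrow\ e^{+\mathcal H/T}\qquad\text{for every }U/J, \tag{3}
$$

in the sense of $\Delta\to0$.

An ideal sudden flip, by contrast, keeps $\rho$ and replaces $U$ by $U'=U/\mathcal J_0(\mathcal A)<-2.48\,U$ [3], or by $U'=-U$ [4]. At half filling, the image of $\rho$ under $c_{j\downarrow}\to(-1)^jc^\dagger_{j\downarrow}$ has the same entropy, density and kinetic energy as $\rho$, and the opposite $\langle\mathcal H_I\rangle$. Its energy density is at least $e'$. In the large-volume limit this gives

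$$
\Delta_{\rm sudden}\ge2|U'|\left(\tfrac14-D\right), \tag{4}
$$

where $D$ is the initial double occupancy. The right side approaches $|U'|/2$ in a Mott insulator.

***Algebraic result.—*** We first determine a set of operations that the field can perform. Let $\mathfrak g$ be the complex Lie algebra generated by $\mathcal H$ and $X_1,\dots,X_d$. It is closed under Hermitian conjugation. We use the standard controllability theorem [11]: in finite dimension, any product of unitaries $e^A$ with $A=-A^\dagger\in\mathfrak g$ is approximated arbitrarily well in norm by piecewise constant fields. The fields may be bounded by any $F_{\max}>0$, because recurrence supplies the inverse of each constant-field evolution.

Define

$$
K_{ij}=\sum_\sigma c^\dagger_{i\sigma}c_{j\sigma},\quad b_j^\dagger=c^\dagger_{j\uparrow}c^\dagger_{j\downarrow},\quad D_j=b_j^\dagger b_j,\quad E_j=b_jb_j^\dagger,\quad p_j=D_j+E_j .
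$$

Here $D_j$ and $E_j$ project on a doubly occupied and an empty site. For distinct sites one finds

$$
\begin{aligned}
&[b_j^\dagger b_k,b_k^\dagger b_j]=D_jE_k-E_jD_k\equiv W_{jk},&&[W_{jk},b_k^\dagger b_l]=-p_j\,b_k^\dagger b_l,\\
&[b_k^\dagger b_j,b_j^\dagger b_l]=(E_j-D_j)\,b_k^\dagger b_l,&&[p_j,[p_j,K_{ij}]]=K_{ij}.
\end{aligned}\tag{5}
$$

On a set $B$ of sites, let $\mathcal M_{N,S}$ be the space of spin multiplets with particle number $N$ and total spin $S$. We use three known facts [12]. The $K_{ij}$, including $i=j$, generate the associative algebra of all operators that commute with $N$ and with spin rotations. They act irreducibly on each $\mathcal M_{N,S}$. Finally,

$$
\dim\mathcal M_{N,S}=\frac{2S+1}{|B|+1}\binom{|B|+1}{N/2-S}\binom{|B|+1}{N/2+S+1}. \tag{6}
$$

We call a sector *admissible* if $2S\le\min(N,2|B|-N)-4$.

**Lemma 1.** *The complex Lie algebra $\mathfrak l$ generated by $K_{ij}$ and $b_i^\dagger b_j$ $(i\ne j\in B)$ contains, for every admissible sector, the algebra $\mathfrak{sl}(\mathcal M_{N,S})$ acting as zero on all other sectors.*

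*Proof.* By Eq. (5), $\mathfrak l$ contains $D_jb_k^\dagger b_l$ and $E_jb_k^\dagger b_l$. Pick three sites and set $e_{kl}=E_jb_k^\dagger b_l$ for $\{j,k,l\}=\{1,2,3\}$. These are matrix units on the three states with one doublon and two empty sites, and they annihilate the other states of these sites. They generate an algebra $\mathfrak s\cong\mathfrak{sl}(3)$.

Let $\mathcal C$ be the space of even operators $A$ on the remaining sites with $\mathfrak sA\subset\mathfrak l$. Since $\mathfrak s$ is simple, it suffices to test one nonzero element of $\mathfrak s$. The identities

$$
[e_{12}A,e_{23}A']=e_{13}AA',\qquad [A\,b_1^\dagger b_3,e_{32}]=e_{12}A
$$

show that $\mathcal C$ is closed under products and contains $D_j$ and $E_j$. It also contains $1$, and it is stable under commutation with the $K_{ij}$ on the remaining sites. It therefore contains $K_{jj}=1+D_j-E_j$ and, by the last identity in Eq. (5), all these $K_{ij}$.

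Hence $\mathcal C$ contains the projector on a single multiplet with quantum numbers $(N-2,S)$, which exists by admissibility. Multiplying $\mathfrak s$ by this projector gives $\mathfrak{sl}(\mathcal M_0)\subset\mathfrak l$ for a three-dimensional subspace $\mathcal M_0\subset\mathcal M_{N,S}$.

The last step is an extension argument of the type used in Ref. [13]. Enlarge $\mathcal M_0$ to a maximal subspace with this property, and let $P$ project on it. Under commutation with $\mathfrak{sl}(\mathcal M_0)$, the block $(1-P)AP$ transforms as copies of the dual of the defining representation. For $\dim\mathcal M_0\ge3$ this representation occurs in no other block. Thus $A\in\mathfrak l$ implies $(1-P)AP\in\mathfrak l$.

If this block were nonzero, $\mathfrak l$ would contain $|y\rangle\langle x|$ for some $y\perp\mathcal M_0$ and all $x\in\mathcal M_0$. With their adjoints these generate $\mathfrak{sl}(\mathcal M_0\oplus\mathbb Cy)$, contradicting maximality. So $\mathcal M_0$ is invariant, and irreducibility gives $\mathcal M_0=\mathcal M_{N,S}$. ∎

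A uniform field cannot produce the generators of Lemma 1 directly. On a single particle, for example, it acts on each coordinate separately. It can, however, produce them conditioned on the presence of a doublon and a hole elsewhere.

Write $\Lambda=\{1,\dots,L\}^d$ with $L=2\ell$, and let $\bar a=L+1-a$ in each coordinate. The transformation $C:c_{j\sigma}\to(-1)^jc^\dagger_{\bar j\sigma}$ is a symmetry of Eq. (1). For an even operator $A$ supported in a half-space $j_\nu\le\ell$ we write $\hat A=A+CAC^{-1}$. The two terms have disjoint supports, so $A\mapsto\hat A$ preserves commutators.

Inside the orthant $\{1,\dots,\ell\}^d$ take $m=\lfloor\sqrt\ell\rfloor$ control pairs and one block,

$$
k_r=(2r-1)(1,\dots,1),\qquad l_r=2r(1,\dots,1),\qquad B=\{2m+1,\dots,\ell\}^d,
$$

with $r=1,\dots,m$. The projector $\Pi_r=W_{k_rl_r}^2$ tests whether pair $r$ holds a doublon and a hole. The projector $\Pi=1-\prod_r(1-\Pi_r)$ tests whether at least one pair does.

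**Lemma 2.** *For every admissible sector of $B$ and every $A\in\mathfrak{sl}(\mathcal M_{N,S})$, we have $\widehat{\Pi A}\in\mathfrak g$.*

*Proof.* (a) *Planes.* Let $K^\nu_{ab}=\sum_yK_{(a,y),(b,y)}$, where $a,b$ are $\nu$-coordinates and $y$ runs over the other coordinates. Put $\Gamma^\nu_a=\sum_{b=a}^{L-a}K^\nu_{b+1,b}$. The eigencomponents of $\mathcal H$ under ${\rm ad}\,X_\nu=[X_\nu,\cdot\,]$ give $\Gamma^\nu_1,\Gamma_1^{\nu\dagger}\in\mathfrak g$. Subtracting these from $\mathcal H$ gives $\mathcal H_I\in\mathfrak g$.

We now work inward from the boundary, as is usual in global control [9]. For $a<\ell$,

$$
[\Gamma^\nu_a,\Gamma_a^{\nu\dagger}]=K^\nu_{\bar a\bar a}-K^\nu_{aa},\qquad
[K^\nu_{\bar a\bar a}-K^\nu_{aa},\Gamma^\nu_a]=\hat K^\nu_{a+1,a}=\Gamma^\nu_a-\Gamma^\nu_{a+1}.
$$

Induction on $a$, followed by adjoints and commutators, gives

$$
\hat K^\nu_{ab}=K^\nu_{ab}-(-1)^{a+b}K^\nu_{\bar b\bar a}\in\mathfrak g\qquad(a\neq b,\ \ a,b\le\ell).
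$$

(b) *Pair hopping.* For any transverse coordinates $y,y'$,

$$
\tfrac14({\rm ad}\,\hat K^\nu_{ab})^2\sum_xb^\dagger_{(x,y)}b_{(x,y')}=b^\dagger_{(a,y)}b_{(b,y')}+b^\dagger_{(\bar b,y)}b_{(\bar a,y')}. \tag{7}
$$

Let $j,k$ lie in the orthant and differ in every coordinate. Apply Eq. (7) with $(a,b)=(j_\nu,k_\nu)$, once for each $\nu$, to $\mathcal H_I=\sum_ib_i^\dagger b_i-N/2+{\rm const}$. The result $G_{jk}\in\mathfrak g$ has one pair-hopping term in each of the $2^d$ orthants. The terms in our orthant and the opposite one form $\widehat{b_j^\dagger b_k}$. In any other orthant, each of the two sites involved has at least one coordinate equal to $j_\nu$ or $\bar j_\nu$.

(c) *Removing the mirror images.* Take $j\in B$ and $(k,l)=(k_r,l_r)$. These three sites differ pairwise in every coordinate. In each of the other orthants, the terms of $G_{jk}$ and $G_{kj}$ therefore share no site with the term of $G_{kl}$. Equation (5) then gives

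$$
-[[[G_{jk},G_{kj}],G_{kl}],G_{lk}]=\widehat{p_jW_{kl}}\in\mathfrak g. \tag{8}
$$

(d) *Conditioned generators.* Let $i,j\in B$ differ only in coordinate $\nu$. The planes $i_\nu$ and $j_\nu$ contain no control site, and $K_{ij}$ is the only term of $K^\nu_{i_\nu j_\nu}$ that touches $j$. Hence

$$
\big({\rm ad}\,\widehat{p_jW_{kl}}\big)^2\hat K^\nu_{i_\nu j_\nu}=\widehat{\Pi_rK_{ij}}.
$$

Commutators extend this to all $i\ne j$ in $B$. Moreover,

$$
\tfrac14\big({\rm ad}\,\widehat{\Pi_rK_{ij}}\big)^2\mathcal H_I=\widehat{\Pi_rb_i^\dagger b_j}.
$$

Lemma 1 now gives $\widehat{\Pi_rA}\in\mathfrak g$. Since $\mathfrak{sl}$ is spanned by commutators, we may replace $\Pi_r$ by any nonempty product of these projectors. The operator $\Pi$ is a linear combination of such products. ∎

***Suppression of heating.—*** Let $\mathcal H_B$ and $\mathcal H'_B$ be the two Hamiltonians restricted to $B$. In every admissible sector, let $V$ map the $k$th lowest eigenvector of $\mathcal H_B$ to the $k$th lowest eigenvector of $\mathcal H_B'$, with phases chosen to give unit determinant. This is the sorting operation of Ref. [7], applied sector by sector. Set $V=1$ in the other sectors.

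By Lemma 2, the field can perform

$$
\mathcal V=1-\Pi+\Pi V \tag{9}
$$

together with $C\mathcal VC^{-1}$. The transformation $C$ preserves both Hamiltonians, admissibility and the form of $\Pi$. So $C\mathcal VC^{-1}$ is an operation of the same type on the opposite orthant. Reflections preserve $\mathfrak g$ and give the remaining orthants. We choose a pulse that performs all $2^d$ operations within a norm error $1/L$. Nothing in this choice involves $T$ or $\mu$.

To estimate the final energy we use the following inequality. For any projector $Q$, monotonicity of the relative entropy under the measurement $\{Q,1-Q\}$ gives

$$
{\rm Tr}(\omega Q)\,\ln\frac1{{\rm Tr}(\omega'Q)}\le\mathcal S(\omega\|\omega')+\ln2. \tag{10}
$$

(a) *The control condition is almost always met.* The projectors $Q_r=\Pi_r\prod_{r'\ne r}(1-\Pi_{r'})$ are mutually orthogonal, so ${\rm Tr}\,\rho Q_r\le1/m$ for some $r$. Let $w$ run over the 16 products of the unitaries $c+c^\dagger$ on the four modes of that pair. The average of $w^\dagger\Pi_rw$ is $1/8$, so for some $w$,

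$$
{\rm Tr}(w\rho w^\dagger Q_r)\ge\tfrac18{\rm Tr}\,\rho(1-\Pi).
$$

Since $w$ acts on two sites,

$$
\mathcal S(w\rho w^\dagger\|\rho)=T^{-1}{\rm Tr}\,\rho\,w^\dagger[\mathcal H-\mu N,w]\le\kappa,
$$

with $\kappa$ independent of the sample size. Equation (10) yields

$$
{\rm Tr}\,\rho(1-\Pi)\le\frac{8(\kappa+\ln2)}{\ln m}. \tag{11}
$$

(b) *The block is typical.* Let $Q_\delta$ project on the states of $B$ whose energy and number per site lie within $\delta$ of $e$ and $n$, and whose spin obeys $S\le\delta|B|$. We call sectors satisfying these conditions on $N$ and $S$ typical. They are admissible for small $\delta$ and large $B$.

Consider first the Gibbs state $\rho_B$ of the isolated block. The operators $\mathcal H_B$, $N$ and $S^z$ commute. Differentiability of the pressure and the exponential Markov inequality thus give ${\rm Tr}\,\rho_B(1-Q_\delta)\le e^{-c_\delta|B|}$ for large $B$, with $c_\delta>0$. For the spin we have used rotation invariance, which gives

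$$
{\rm Prob}(S>\delta|B|)\le(|B|+1)\,{\rm Prob}(S^z>\delta|B|).
$$

Cutting $B$ out of the sample changes $\mathcal H$ by $O(L^{d-1})$ in norm. The relative entropy of $\rho$ with respect to the Gibbs state of the cut sample is therefore $O(L^{d-1})$. At fixed $\delta$, Eq. (10) gives

$$
{\rm Tr}\,\rho(1-Q_\delta)=O(1/L). \tag{12}
$$

(c) *The target has enough low-lying levels.* Every eigenstate in $Q_\delta$ has weight $e^{-|B|[s+O(\delta)]}$ in $\rho_B$, and lower levels in the same sector have larger weight. So each typical sector has at most $e^{|B|[s+O(\delta)]}$ levels below $(e+\delta)|B|$. There are only polynomially many sectors and spin components, so some typical sector has at least $e^{|B|[s-O(\delta)]}$ such levels. Both statements also hold for $\mathcal H'$, with $e'$ in place of $e$.

We need a lower bound for $\mathcal H'$ in *every* typical sector. Let

$$
s_\infty=-n\ln\tfrac n2-(2-n)\ln\left(1-\tfrac n2\right)
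$$

be the maximal entropy at density $n$. Then $s<s_\infty$. Indeed, by subadditivity, equality would force the averaged two-site marginals, and hence the energy density, to be those of the infinite-temperature product state. Lowering the double occupancy of that state by $x$ at fixed $n$ gains energy $Ux$ and costs entropy $O(x^2)$. This contradicts the variational principle.

Fix a small $\gamma>0$, and split $B$ into a cube $B_0$ and a remainder $B_1$ with $|B_1|/|B|\to\gamma$. Choose a typical sector $(N_0,S_0)$ of $B_0$ that has at least $e^{|B_0|[s-O(\delta)]}$ multiplets with $\mathcal H'_{B_0}\le(e'+\delta)|B_0|$.

Given any typical sector $(N,S)$ of $B$, combine these multiplets with all multiplets of $B_1$ having $N_1=N-N_0$ and $S_1=|S-S_0|$. Each combination contains exactly one multiplet of spin $S$. Since $\big|N_1-n|B_1|\big|\le2\delta|B|$ and $S_1\le\delta|B|$, Eq. (6) shows that the resulting subspace of $\mathcal M_{N,S}$ has dimension at least

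$$
\exp\{|B|\,[s+\gamma(s_\infty-s)-\eta]\}. \tag{13}
$$

Here $\eta\to0$ when $|B|\to\infty$ and then $\delta\to0$, at fixed $\gamma$. On this subspace the expectation of $\mathcal H'_B$ is at most $|B|[e'+O(\gamma)]$, if $\delta\le\gamma$.

For sufficiently small $\delta$, the dimension (13) exceeds the number of levels of $\mathcal H_B$ below $(e+\delta)|B|$ in the same sector. The min-max principle then gives

$$
Q_\delta V^\dagger\mathcal H'_BVQ_\delta\le|B|\,[e'+O(\gamma)]\,Q_\delta. \tag{14}
$$

(d) *Final energy.* The operators $\Pi$, $Q_\delta$ and $V^\dagger\mathcal H'_BV$ commute. Equations (11), (12) and (14) therefore imply

$$
\frac{{\rm Tr}\,\rho\,\mathcal V^\dagger\mathcal H'_B\mathcal V}{|B|}\le e'+O(\gamma)+O(1/\ln L). \tag{15}
$$

The terms of $\mathcal H'$ not contained in a block form a fraction $O(L^{-1/2})$ of the total. Letting $L\to\infty$ and then $\gamma\to0$ in Eq. (2) proves part (i). The estimates (11) and (12) are uniform in the size of the surrounding sample, so Eq. (15) also holds for a cube of side $L$ inside a larger one.

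***Size-independent protocols.—*** We next construct an explicit waveform, which also yields part (ii). It rests on an averaging bound that is uniform in the volume.

**Lemma 3.** *On a fixed interval $0\le\tau\le\tau_f$, let $G(\tau)$ and $Y_k(\tau)$ be sums of uniformly bounded, even, finite-range terms, with those of $Y_k$ uniformly Lipschitz in $\tau$. Let $|\phi_k'|\ge c/\epsilon$, with $\phi_k''$ bounded. Adding a finite Hermitian sum $\sum_ke^{i\phi_k}Y_k$ to the Hamiltonian $G$ changes the final expectation of a local observable $O$ by $O(\epsilon)$, uniformly in the sample size and the initial state.*

*Proof.* By Duhamel's formula the change is $\sum_k\int d\tau\,e^{i\phi_k}y_k$, with $y_k=i\langle[Y_k,O_\tau]\rangle_\tau$. Here $O_\tau$ is $O$ propagated back from $\tau_f$ to $\tau$ with $G$, and the average is taken in the perturbed state.

By the Lieb–Robinson bound [14], $O_\tau$ is a sum of operators on growing balls, with norms that decay exponentially in the radius. Its single and double commutators with finite-range sums are thus bounded independently of the sample size. So are $y_k$ and $y_k'$. One integration by parts gives the factor $\epsilon$. ∎

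Write $\boldsymbol F=\dot{\boldsymbol A}$ and pass to the gauge in which hopping along $\nu$ carries the phase $e^{iA_\nu}$. For a prescribed smooth function $u(\tau)$ and $0<\epsilon<1/3$, choose

$$
A_\nu(t)=\mathcal A(t)\sin\Omega t,\qquad \mathcal J_0(\mathcal A(t))=\epsilon\,[1+2\cos\theta(t)],\qquad \dot\theta=U-\epsilon\,u(\epsilon t), \tag{16}
$$

with $\theta(0)=0$. The amplitude oscillates about the first zero of $\mathcal J_0$, the point of dynamical localization [15].

At fixed $\epsilon$, expand $e^{i\mathcal A\sin\Omega t}=\sum_k\mathcal J_k(\mathcal A)e^{ik\Omega t}$. Lemma 3 removes the terms $k\neq0$ with an error $O(1/\Omega)$. The infinite sum is harmless because $\mathcal J_k$ and $\mathcal J_k'$ decay faster than exponentially in $|k|$.

Next decompose $\mathcal H_K=\sum_{k=0,\pm1}\mathcal H_K^{(k)}$, where $\mathcal H_K^{(k)}$ changes the number of doublons by $k$. In the frame rotating with $e^{i\theta\mathcal H_I}$, and in the slow time $\tau=\epsilon t$, the Hamiltonian is

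$$
-J(1+2\cos\theta)\sum_ke^{ik\theta}\mathcal H^{(k)}_K+u\,\mathcal H_I
=-J\mathcal H_K+u(\tau)\mathcal H_I+\sum_{k=\pm1,\pm2}e^{ik\theta}Y_k, \tag{17}
$$

with $Y_1=-J(\mathcal H_K^{(0)}+\mathcal H_K^{(1)})$, $Y_2=-J\mathcal H_K^{(1)}$ and $Y_{-k}=Y_k^\dagger$. Since $d\theta/d\tau=U/\epsilon-u$, Lemma 3 removes the last sum with an error $O(\epsilon)$. We choose a small $\epsilon$, and then a large $\Omega$, such that $\theta$ and $\Omega t$ are multiples of $2\pi$ at the final time. The changes of frame then drop out.

The field (16) thus realizes the Hubbard model with an arbitrary interaction history $u(\tau)$, for any bare $U/J$, with local errors independent of the sample size. With $u(0)=U$ the sudden switch-on only rescales time and causes no quench. The interaction can then be swept continuously through zero.

Addressing the three hopping processes with three frequencies is the idea of Ref. [5]. The new element is that dynamical localization suppresses the bare hopping, so neither a tilt nor $U\gg J$ is needed. If one assumes thermalization, as Ref. [3] does, a quasistatic sweep of $u$ is isentropic. We have not proved this for the simple sweep, and the theorem does not rely on it.

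To prove part (ii), let $\boldsymbol a(\tau)$ be the time integral of the pulse of part (i) for one cube of side $L$. Use Eq. (16) with $u\equiv U$, add $\boldsymbol a(\epsilon t)$ to $\boldsymbol A(t)$, and include the checkerboard potential in the rotating frame.

Every bond between two cubes now carries phases $k\theta\pm vt$ with $|k|\le2$. Their frequencies are at least $\min(v,U/6)$ in magnitude, so Lemma 3 removes these bonds. Up to local errors $O(\epsilon)$, each cube then evolves as an isolated sample under the pulse of part (i). The remaining frame phases affect only the bonds between cubes, which contribute $O(1/L)$ to the energy per site.

Equation (15) applies to every block. Choosing $\gamma$, $L$, $\epsilon$ and $\Omega$ in this order gives $\limsup\Delta\le\Delta_0$. None of these choices involves the sample size, which completes the proof. ∎

We close with stability and feasibility. For $\mathcal H'=-\mathcal H$ the converted state needs no sustaining field, so it suffers no Floquet heating and lasts as long as the system is isolated. The theorem also reduces the question of field-induced superconductivity raised in Ref. [3] to one about equilibrium. A regular superconducting state of the attractive model can be reached from any regular repulsive state with the same density and entropy. We do not prove that the target has such a phase.

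We have no bound on the duration of the optimal pulses. It depends on $L$ in part (i), and on $\Delta_0$ and $v$ in part (ii), and it may be very long. The waveform (16) is the natural candidate for an experiment in a shaken optical lattice. Its cost is a slowing of the dynamics by the factor $\epsilon$, and its carrier frequency must avoid interband transitions, which Eq. (1) omits.
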